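\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\kk}{\Bbbk}
\newcommand{\pF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\as}{as}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\SSS}{SS}

\begin{document}

\title{Specialization to the Asymptotic Cone\\ without Transversality to Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $d$, and let $K$ be a simple
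perverse sheaf on $V$, with coefficients in an algebraically closed field $\kk$
of any characteristic. Write $X$ for its support, and $n=\dim X$. The basic
case is that of a smooth $X$ with $K=\kk_X[n]$. Under multiplication by scalars
$t\to0$, the variety $X$ degenerates to its asymptotic cone $\as(X)$, and $K$
degenerates to a conic perverse sheaf of nearby cycles $P=P_K$.

In the basic case, with $\kk=\C$, Grinberg [Gr1, Theorem 1.1] proved that the
Fourier transform $\pF P$ is an intersection homology sheaf if $X$ is
\emph{transverse to infinity}, that is, if $\|x\|\cdot\angle(x,T_xX)$ is
bounded on $X$. The conclusion fails for a parabola, so the hypothesis cannot
simply be dropped. We replace it by a necessary and sufficient condition,
valid for every $K$. We then show that the conclusion holds for all closed
orbits in all representations of reductive groups.

Let $\Lambda\subset V\times V^*$ be the singular support of $K$, and let
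$Y\subset V^*$ be the closure of its projection. Define
$$Z=\{\,\lim\,([x_k],l_k)\;|\;(x_k,l_k)\in\Lambda,\ l_k(x_k)\to\infty\,\}
\subset\PP(V)\times V^*.$$
This is a closed algebraic set. The images $W_1,\dots,W_r\subset V^*$ of its
irreducible components will be called the \emph{exceptional cones}. Put
$c_a=d-\dim W_a$. Finally, fix a Hermitian norm, and attach to $l\in V^*$ the
truncated hyperplane
$$D_l=\{\,x\in V\;|\;l(x)=s,\ \|x\|\le bs\,\},\qquad 1\ll b\ll s.$$

\begin{thm}\label{main}
Let $K$ be any simple perverse sheaf on $V$.

(i) The cone $Y$ is irreducible and contains the support of $\pF P$. The
support of any simple subobject or simple quotient of $\pF P$ is one of the
cones $Y,W_1,\dots,W_r$.

(ii) We have $\pF P\cong\mathcal{IC}(Y^\circ,\cL)$, for a local system $\cL$ on
a Zariski open $Y^\circ\subset Y$, if and only if
$$\HH^{-c_a}(V,D_l;K)=\HH^{-c_a}(V,D_l;\DD K)=0$$
for $a=1,\dots,r$ and generic $l\in W_a$. Here $\DD$ is Verdier duality.
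\end{thm}

In the basic case the condition reads $H^{n-c_a}(X,X\cap D_l)=0$, one
vanishing statement of Lefschetz type for each exceptional cone. The maximum of
$|l(x)|$ over the unit conormals $l$ at $x$ is $\|x\|\sin\angle(x,T_xX)$. So $X$
is transverse to infinity exactly when $r=0$, and this case of the theorem is
Grinberg's. The next two results concern situations where $r$ may be positive.

\begin{thm}\label{orbits}
Let $V$ be any representation of a connected reductive group $G$. Let $X$ be a
closed orbit, or a smooth fiber of $V\to V/\!/G$ (with its reduced structure),
for instance the general fiber. Let $K=E[n]$, for any local system $E$ of
finite rank on $X$. Then $\pF P\cong\mathcal{IC}(Y^\circ,\cL)$. For a closed
orbit, $Y=V^*$.
\end{thm}

Let $\bar V=V\cup\PP(V)$ be the projective completion of $V$, and
$X^\infty=\bar X\cap\PP(V)$. For $p\in X^\infty$, let $B_p\subset\bar V$ be a
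small ball around $p$, and $p^\perp\subset V^*$ the hyperplane defined by $p$.

\begin{thm}\label{points}
Let $K$ be simple. If $\pF P\cong\mathcal{IC}(Y^\circ,\cL)$, then for each
$p\in X^\infty$ with $p^\perp\ne Y$, the restriction
$$\HH^0(V;K)\to\HH^0(V\cap B_p;K)$$
is onto, and so is the same map for $\DD K$. The converse holds under the
following assumption:

$(*)$ each vector of $V$ is a sum of two linearly independent vectors of
$\as(X)$ in at most finitely many ways.
\end{thm}

In the basic case the map is $H^n(X)\to H^n(X\cap B_p)$. Assumption $(*)$ holds
for all curves. It also holds for every affine variety once it is re-embedded
by the monomials of degree at most three, because up to four distinct points of
a cubic Veronese variety are always linearly independent.

\begin{ex}
Let $X$ be a smooth connected curve other than a line, and $K=\kk_X[1]$. The
map $H^1(X)\to H^1(X\cap B_p)$ is onto exactly when some end of $X$ does not
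tend to $p$. Thus $\pF P$ is an intersection homology sheaf if and only if
$X^\infty$ has at least two points, whatever the orders of tangency at
infinity.
\end{ex}

\begin{ex}
Let $K=\C_X[n]$ with $n\ge2$. Assume that $(*)$ holds, that $\bar X$ is smooth,
and that $X^\infty$ has simple normal crossings. By $(*)$, $X$ is not a
cylinder, so $Y\ne p^\perp$ for all $p$. The sum of the groups
$H^n(X\cap B_p)$ is the space of $(n-1)$-chains of the dual complex of
$X^\infty$. The image of $H^n(X)$ is the space of cycles, by the degeneration
of the weight spectral sequence [De]. So $\pF P$ is an intersection homology
sheaf if and only if every $(n-1)$-simplex occurs in some cycle.
\end{ex}

\begin{ex}
Let $G=SL_2$ act on polynomials of degree $\le m$, where $m\ge7$, and let $x$
have $m$ distinct roots. The orbit of $x$ is closed, so Theorem \ref{orbits}
applies, but it is not transverse to infinity. Indeed, $\C x+\fg x$ has
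dimension four, and after moving $x$ in its orbit the Wronskian of this space
is non-zero at $0$. Then some combination $l$ of the first four Taylor
coefficients has $l(\fg x)=0$ and $l(x)=1$. Their weights have the same sign,
so $g_kl\to0$ for some $g_k\in G$. The conormal vectors
$(g_kx,\,g_kl/\|g_kl\|)$ show that $Z\ne\emptyset$.
\end{ex}

\begin{ex}
Let $f=z(xz-y^2)$, $X=f^{-1}(1)\cong\C^*\times\C$, and $K=\C_X[2]$. Then $P$ is
the sheaf of nearby cycles of $f$. Let $p$ be the direction of the $x$-axis; we
have $Y\neq p^\perp$. The set $X\cap B_p$ is homotopy equivalent to the
weighted homogeneous surface $\{z(z-y^2)=t^3,\ t\ne0\}$, which the functions
$z$ and $z-y^2$ map finitely onto $(\C^*)^2$. Hence $H^2(X\cap B_p)\ne0$, while
$H^2(X)=0$, and $\pF P$ is not an intersection homology sheaf. This $X$ is a
closed orbit of a solvable linear group $\C^*\ltimes\C$, so reductivity is
needed in Theorem \ref{orbits}.
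\end{ex}

The closest earlier results concern polar representations. Their general fibers
are transverse to infinity, and Theorem \ref{orbits} for these fibers goes back
to [Gr2] and, with twisted coefficients, to [GVX]; see [BNS] for a $D$-module
counterpart. The adjoint representation is the case treated by Ginzburg and by
Hotta and Kashiwara (see [HK], [Br]), and prehomogeneous spaces were studied by
Gyoja [Gy]. Grinberg's theorem was extended to certain intersection homology
sheaves on orbit closures in symmetric spaces in [VX, Theorem 3.3], and in
graded Lie algebras in [LTVX, Theorem B]. The introduction of [GVX] states it
for simple equivariant sheaves on all fibers in the graded case.

Several ideas below are borrowed. The exceptional cones are the aur\'eole of
L\^e and Teissier [LT] for the projective dual of $\Lambda$, at the point given
by the hyperplane at infinity. Section 3 uses the Radon transform in the manner
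of Brylinski [Br]. The idea of controlling $\Hom(P,Q)$ by restricting $\pF Q$
to the orbit appears in [LTVX], for graded Lie algebras and with a different
proof. Lemma \ref{conv} is a sheaf version of the fourth moment computations of
Katz [Ka].

The general criterion is cohomological, and we do not classify the varieties
that satisfy it. We also do not compute $\cL$.

Section 2 sets up notation. Theorem \ref{main} is proved in Section 3, except
for a deformation argument given in Section 4. Theorems \ref{orbits} and
\ref{points} are proved in Sections 5 and 6.

\section{Notations}

\subsection{Sheaves and Functors}

A sheaf is a bounded complex of sheaves of $\kk$-vector spaces, and all
functors are derived. Perverse sheaves are algebraically constructible and
normalized as in [BBD]. We write $\HH^m(M,N;F)$ for hypercohomology relative to
a closed subset $N\subset M$, and $H^m_x(F)$ for stalk cohomology. A perverse
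sheaf supported on an irreducible variety $Y$ has the form
$\mathcal{IC}(Y^\circ,\cL)$ exactly when all its simple subobjects and
quotients have support $Y$. By Artin's theorem [BBD, 4.1.1], $g_*$ is right
t-exact for an affine map $g$.

A sheaf $Q$ on $V$ is conic if it is locally constant along the $\C^*$-orbits.
In that case $\HH^*(V;Q)=H^*_0(Q)$ and $\HH^*_c(V;Q)=\HH^*_{\{0\}}(V;Q)$. Let
$p_1,p_2$ be the projections of $V\times V^*$, and set
$$Q^\wedge=p_{2!}\big(p_1^*Q\otimes\kk_{\{\re l(x)\le0\}}\big),\qquad
\pF Q=Q^\wedge[d].$$
We use the following facts from [KS].

\begin{itemize}
\item[(a)] The functor $\pF$ is a t-exact equivalence on conic constructible
sheaves, and commutes with $\boxtimes$. For a linear map $g$ with transpose
$g'$, we have $(g_!Q)^\wedge=g'^*Q^\wedge$ and $(g^!Q)^\wedge=g'_*Q^\wedge$
(Sections 3.7 and 10.3).

\item[(b)] For $Q$ conic and perverse, $\SSS(\pF Q)=\SSS(Q)$ as subsets of
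$V\times V^*$ (Theorem 5.5.5). Hence
$\supp\pF Q=p_2(\SSS Q)=\supp\pF\DD Q$.

\item[(c)] A sheaf is locally constant along the fibers of a submersion if and
only if its singular support annihilates the fibers (Proposition 5.4.5).

\item[(d)] If $g$ is proper on $\supp F$, each covector in $\SSS(g_*F)$ pulls
back, at some point of the fiber, to a covector in $\SSS(F)$
(Proposition 5.4.4).

\item[(e)] If $(u,\xi)\in\SSS(F\otimes F')$, there are
$(u_k,\xi_k)\in\SSS(F)$ and $(u'_k,\xi'_k)\in\SSS(F')$ with $u_k,u_k'\to u$ and
$\xi_k+\xi'_k\to\xi$ (Corollary 6.4.5).
\end{itemize}

Suppose that $\C^*$ acts linearly on a vector space $U$, that $f$ is a
polynomial of weight one, and that $F$ is constructible and locally constant
along the orbits. The action identifies $\{\re f>0\}$ with the product of
$f^{-1}(1)$ and a half-plane. Verdier duality therefore gives
\begin{equation}\label{dual}
\HH^m_c(\{\re f\le0\};\DD F)^*\cong\HH^{-m}(U,f^{-1}(1);F).
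\end{equation}

\subsection{The Asymptotic Cone}

Let $\tilde V=\C\times V$, with coordinates $(t,y)$. Let $i:V\to\tilde V$ be
the inclusion of $\{t=0\}$, and $j$ that of its complement. On the complement
put $q(t,y)=y/t$. Then $P=\psi_t\,q^*K$. The functor $K\mapsto P_K$ is exact
and commutes with $\DD$. The support of $P$ is $\as(X)$, the cone over
$X^\infty$; in particular $P\neq0$.

Let $\Lambda_0\subset V\times V^*$ be the set of limits of sequences
$(t_kx_k,l_k)$ with $(x_k,l_k)\in\Lambda$ and $t_k\to0$. The estimate for the
singular support of a specialization [KS, Theorem 6.4.1 and Proposition 8.6.3]
gives
\begin{equation}\label{ssP}
\SSS(Q)\subset\SSS(P)\subset\Lambda_0\subset V\times Y
\end{equation}
for each subquotient $Q$ of $P$. Thus $\supp\pF P\subset Y$.

Fix a conic algebraic Whitney stratification of $\tilde V$, adapted to $q^*K$
and to $V$, which satisfies Thom's condition for the function $t$ [Hi]. Then
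$\Lambda_0$ lies in the union $\Lambda_1$ of the conormal bundles of the strata
of $V$. On each of these bundles $l\,dy=0$ and $l(y)=0$, so the form $y\,dl$
vanishes there too.

For $\chi\in\kk^*$, let $L_\chi$ be the rank one local system on $\C^*$ with
monodromy $\chi$. Set
$$K_\chi=q^*K\otimes t^*L_\chi[1],\qquad A_\chi=j_*K_\chi,\qquad
I_\chi=j_{!*}K_\chi.$$
These are conic perverse sheaves, and $I_\chi$ is simple. Let $\mu$ be the
monodromy of $P$, and $P_\chi$ the cokernel of $\chi\mu-1$. The standard
triangle $i^*j_*\to\psi_t\to\psi_t$ gives an exact sequence
\begin{equation}\label{seq}
0\to I_\chi\to A_\chi\to i_*P_\chi\to0.
\end{equation}

\begin{lemma}\label{quot}
A simple perverse sheaf $Q$ is a quotient of $P$ if and only if it is a
quotient of some $P_\chi$, and if and only if $\Hom(A_\chi,i_*Q)\ne0$ for some
$\chi$.
\end{lemma}

\begin{proof}
If $\Hom(P,Q)\ne0$, then $\mu$ has an eigenvector in this space. The second
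equivalence follows from (\ref{seq}), because $\Hom(I_\chi,i_*Q)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The Stalks and the Exceptional Cones}

Our first lemma is a dual form of [Gr1, Corollary 3.2], which does not use
transversality.

\begin{lemma}\label{stalk}
The stalk $H^m_l(\pF P)$ is dual to $\HH^{-m-d}(V,D_l;\DD K)$.
\end{lemma}

\begin{proof}
By (\ref{dual}), the dual of the stalk is $\HH^{-m-d}(V,\{l=1\};\DD P)$. Let
$B(b)$ be the closed ball of radius $b$. For large $b$ we may intersect the
pair with $B(b)$. Moreover, the sphere $\partial B(b)$, the hyperplane
$\{l=1\}$ and their intersection are then transverse to the strata of $V$. By
Thom's condition and the isotopy lemma, we may replace $\DD P$ by the
restriction of $q^*\DD K$ to $\{t=1/s\}$, for $s\gg b$. This gives
$\HH^{-m-d}(B(bs),D_l;\DD K)$. For large $s$ the ball $B(bs)$ may be replaced
by $V$.
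\end{proof}

\begin{lemma}\label{dims}
The set $Z$ is closed and algebraic, $\dim Z\le d-1$, and $\dim W_a<\dim Y$ for
all $a$. If $([y],l)\in Z$, then $(y,l)\in\Lambda_0$.
\end{lemma}

\begin{proof}
The triples $([x],l,l(x))$, with $(x,l)\in\Lambda$ and $x\ne0$, form a
constructible subset of $\PP(V)\times V^*\times\PP^1$ of dimension at most $d$.
The set $Z$ is the part of its frontier lying over $\infty$, which proves the
first two claims. A fixed $l$ has finitely many stratified critical values, so
the pairs $(l,l(x))$ form a constructible set of dimension at most $\dim Y$.
Its frontier contains $W_a\times\{\infty\}$. For the last claim, a sequence
defining $([y],l)$ has $\|x_k\|\to\infty$, so $t_kx_k\to y$ for suitable
$t_k\to0$.
\end{proof}

We write $Z_l\subset\PP(V)$ for the fiber of $Z$ over $l$.

\subsection{The Radon Transform}

Let $(\tau,l)$ be the coordinates on $\tilde V^*=\C\times V^*$, and $\pi$ the
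projection to $V^*$. Fix $\chi$, and put $S=\pF A_\chi$, $S_0=\pF I_\chi$ and
$R=\pF P_\chi$. By (a), (\ref{seq}) and the identity $i^!j_*=0$, we have
\begin{equation}\label{radon}
0\to S_0\to S\to\pi^*R[1]\to0,\qquad\pi_*S=0.
\end{equation}
The sheaf $S_0$ is simple. The singular support of $K_\chi$ consists of the
points $(t,tx;-l(x),l)$ with $(x,l)\in\Lambda$. By (b), a covector
$t\,d\tau+y\,dl$ at $(\tau,l)$ with $t\ne0$ therefore lies in $\SSS(S)$, or in
$\SSS(S_0)$, exactly when
\begin{equation}\label{ssS}
(y/t,\,l)\in\Lambda\quad\text{and}\quad l(y/t)=-\tau.
\end{equation}

\begin{lemma}\label{irred}
The closure of $\pi(\supp S_0)$ is $Y$. In particular, $Y$ is irreducible.
\end{lemma}

\begin{proof}
The closure contains $Y$ by (\ref{ssS}). By (\ref{ssS}) and (c), $S_0$ is a
pull-back along $\pi$ over $V^*\setminus Y$. If it were non-zero there, then,
being simple, it would be a pull-back everywhere. By (a), $I_\chi$ would be
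supported on $\{t=0\}$, which is false.
\end{proof}

The map $\pi$ is not proper, so the identity $\pi_*S=0$ need not survive
restriction to a subspace. The set $Z$ controls when it does.

\begin{prop}\label{base}
Let $T\subset V^*$ be an affine subspace through $l$, and let
$T^\perp\subset V$ be the annihilator of its direction. If
$\PP(T^\perp)\cap Z_l=\emptyset$, then $\pi_*(S|_{\C\times T})$ has zero stalk
at $l$.
\end{prop}

The proof is given in Section 4.

\subsection{The Dimension Count}

Let $W\subsetneq Y$ be the support of a simple quotient of $\pF P$. Put
$w=\dim W$ and $c=d-w$. Choose $\chi$ as in Lemma \ref{quot}, so that this
simple sheaf is a quotient of $R$. At a generic $l\in W$, a given perverse
sheaf has no stalk cohomology above degree $-w$. Applying this to the kernels
of the two surjections, we get
\begin{equation}\label{nonzero}
H^{-w}_l(R)\ne0,\qquad H^{-w}_l(\pF P)\ne0.
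\end{equation}

We claim that $\dim Z_l\ge c-1$ for generic $l\in W$, where
$\dim\emptyset=-1$. Suppose not. Let $T$ be a generic affine subspace of
dimension $c-1$ through a generic $l\in W$. Then $\PP(T^\perp)$ is a generic
subspace of codimension $c-1$ in $\PP(V)$, so it misses $Z_l$. Restrict
(\ref{radon}) to $\C\times T$ and apply $\pi_*$. Proposition \ref{base} gives
\begin{equation}\label{iso}
H^m_l(R)\cong H^m_l\big(\pi_*(S_0|_{\C\times T})\big)\quad\text{for all }m.
\end{equation}

Let $\Sigma_m$ be the support of the $m$-th cohomology sheaf of $S_0$, so that
$\dim\Sigma_m\le-m$. By Lemma \ref{irred}, the simple sheaf $S_0$ is not
supported on $\C\times W$. Hence
$$\dim\,\Sigma_m\cap(\C\times W)\le-m-1.$$
Since $l$ is generic in $W$, the set $\Sigma_m\cap(\C\times\{l\})$ has
dimension at most $-m-1-w$, a negative bound meaning that it is empty. The same
bound holds for $\Sigma_m\cap(\C\times(T\setminus\{l\}))$, because $T$ is
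generic of codimension $w+1$ among the subspaces through $l$. Thus
$S_0|_{\C\times T}$ lies in perverse degrees $\le-w-1$. By Artin's theorem, so
does its push-forward under $\pi$. Now (\ref{iso}) contradicts (\ref{nonzero}),
and the claim is proved.

It follows that $Z$ contains an irreducible closed subset of dimension at least
$w+c-1=d-1$ with image $W$. By Lemma \ref{dims} this subset is a component of
$Z$, so $W$ is an exceptional cone. Subobjects are handled by (b) and the same
argument for $\DD K$, which has the same singular support. This proves (i).

For (ii), suppose that $\pF P$ is an intersection homology sheaf on $Y$. By
(b), so is $\pF\DD P$. Since $\dim W_a<\dim Y$, both have zero stalk cohomology
in degree $-\dim W_a$ at a generic point of $W_a$. Conversely, if these groups
vanish, then (i) and (\ref{nonzero}) show that all simple quotients of $\pF P$
and of $\pF\DD P$ have support $Y$. By (b), so do all simple subobjects of
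$\pF P$. Lemma \ref{stalk} identifies these stalks with the duals of the groups
in the theorem. \qed

\section{A Non-characteristic Deformation}

We now prove Proposition \ref{base}. Choose affine coordinates $(z,u)$ on
$V^*$, centered at $l$, with $T=\{u=0\}$. Write $y=(y',y'')$ for the dual
coordinates on $V$, so that $T^\perp=\{y'=0\}$. Real covectors are identified
with complex ones by taking real parts.

\medskip
{\bf Step 1.} For $\epsilon>0$, let $C_\epsilon\subset\PP(V)\times T$ be the
compact set
$$\{\,([y],z)\;|\;\|z\|\le\epsilon,\ y'=0\,\}\ \cup\
\{\,([y],z)\;|\;\|z\|=\epsilon,\ y'\in\C\bar z\,\}.$$
We show that $C_\epsilon\cap Z=\emptyset$ for all small $\epsilon$. For the
first set of the union, this follows from the hypothesis, since $Z$ is closed
and $\PP(V)$ is compact. A point of $Z$ in the second set then has $y'\ne0$.
After rescaling $y$, it gives a point of the semialgebraic set
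$$\Gamma=\Lambda_1\cap\{\,u=0,\ y'=\bar z\,\}.$$
Decompose $\Gamma$ into finitely many connected manifolds, each inside one
conormal bundle. On each of them $\bar z\,dz=y\,dl=0$, so $\|z\|$ is constant.
This excludes only finitely many $\epsilon$.

Fix a small $\epsilon$, and a compact neighborhood $C$ of $C_\epsilon$ in
$\PP(V)\times T$ which misses $Z$. By the definition of $Z$, there are
$\delta,\rho>0$ such that no $(x,l')\in\Lambda$, with $l'=(z,u)$, satisfies
\begin{equation}\label{none}
([x],z)\in C,\qquad\|u\|<\delta,\qquad|l'(x)|>\rho.
\end{equation}

{\bf Step 2.} Let $\cG$ be the push-forward of
$S\otimes\kk_{\{\|z\|\le\epsilon\}}$ under $(\tau,z,u)\mapsto(\tau,u)$. We show
that $\cG$ is locally constant in the $\tau$ direction on the region
$\{|\tau|>\rho,\ \|u\|<\delta\}$.

Otherwise, by (c), $\SSS(\cG)$ contains a covector $t\,d\tau+y''du$ with
$t\ne0$, at a point $(\tau,u)$ of this region. By (d) and (e), there are
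\begin{itemize}
\item covectors $(t_k,y_k',y_k'')\in\SSS(S)$ at points
$(\tau_k,z_k,u_k)\to(\tau,z,u)$, and
\item covectors $\eta_k\in\R\bar\zeta_k$ at points $\zeta_k\to z$, where
$\|\zeta_k\|\le\epsilon$, and $\eta_k=0$ unless $\|\zeta_k\|=\epsilon$,
\end{itemize}
such that $t_k\to t$ and $y_k'+\eta_k\to0$. Put $l_k=(z_k,u_k)$ and
$x_k=y_k/t_k$. By (\ref{ssS}), $(x_k,l_k)\in\Lambda$ and $l_k(x_k)=-\tau_k$.
The $l_k$ are bounded and $l_k(y_k)\to-t\tau\ne0$, so $\|y_k\|$ stays away from
zero. Hence the distance in $\PP(V)$ between $[x_k]=[y_k]$ and
$[(-\eta_k,y_k'')]$ tends to zero. But $([(-\eta_k,y_k'')],\zeta_k)$ lies in
$C_\epsilon$. So $(x_k,l_k)$ satisfies (\ref{none}) for large $k$, a
contradiction.

\medskip
{\bf Step 3.} Let $N$ be either the point $\{u=0\}$ or a ball
$\{\|u\|<\delta'\}$ with $\delta'\le\delta$. By Step 2, restriction gives
$$\HH^*(\C\times N;\cG)\cong\HH^*(\{|\tau|\le2\rho\}\times N;\cG).$$
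Since the disk is compact, every class in
$\HH^*(\{\|z\|\le\epsilon,\ u=0\};S)$ extends to
$\{\|z\|\le\epsilon,\ \|u\|<\delta'\}$ for some $\delta'>0$; here $\tau$ ranges
over all of $\C$. The extension vanishes on the open set
$\{\|z\|<\epsilon,\ \|u\|<\delta'\}$, because $\pi_*S=0$. So the original class
vanishes on $\{\|z\|<\epsilon,\ u=0\}$. As $\epsilon$ is arbitrarily small, the
stalk in Proposition \ref{base} is zero. \qed

\section{Orbits of Reductive Groups}

A Hermitian inner product on a vector space $U$, linear in the first variable,
defines an antilinear isomorphism $h:U\to U^*$ by
$h(x)=\langle\,\cdot\,,x\rangle$. We show that the quotients of $\pF P$ can be
detected on $h(X)$.

\subsection{The Conjugate Complex Structure}

We recall the Andreotti--Frankel theorem for perverse sheaves.

\begin{lemma}\label{AF}
Let $F$ be a perverse sheaf on a Hermitian space $U$, and $B\subset U$ a closed
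ball. Then $\HH^m(U,B;F)=0$ for $m>0$.
\end{lemma}

\begin{proof}
The distance from the center has finitely many stratified critical values. So
we may enlarge $B$ slightly and replace $U$ by a large concentric ball, with
both spheres transverse to the strata. A small generic move of the center does
not change the group, and makes the squared distance a stratified Morse
function [GM, Part I, 2.2]. On a stratum of dimension $k$ its index is at most
$k$, and the normal Morse group of $F$ lies in degree $-k$
[GM, Part II, 6.A]. Each critical point thus contributes in a degree $\le0$.
\end{proof}

\begin{prop}\label{herm}
For conic perverse sheaves $A,A'$ on a Hermitian space $U$, there is an
injection
$$\Hom(A,A')\hookrightarrow\HH^0_c\big(U;\,\DD A\otimes h^*(A')^\wedge\big).$$
\end{prop}

\begin{proof}
Let $U^c$ be $U$ with the conjugate complex structure, and put
$\mathbf U=U^c\times U$. The sheaf $F=A\boxtimes\DD A'$ is perverse on
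$\mathbf U$, and $f(x,y)=\langle y,x\rangle$ is a polynomial on $\mathbf U$.
Let $M=f^{-1}(1)$. Scaling $y$ identifies $\{f\ne0\}$ with $M\times\C^*$, and
$F$ is locally constant along the second factor. Hence $F|_M[-1]$ is perverse.

Let $\Delta\subset\mathbf U$ be the diagonal, and
$\Sigma=\{(x,x)\,|\,\|x\|=1\}$. On $M$ we have
$$\|x\|^2+\|y\|^2=2+\|x-y\|^2.$$
So $\Sigma$ is the intersection of $M$ with the closed ball of radius $\sqrt2$.
Lemma \ref{AF}, applied to $F|_M[-1]$, gives $\HH^0(M,\Sigma;F)=0$. By the
exact sequence of the triple, the map
\begin{equation}\label{onto}
\HH^0(\mathbf U,M;F)\to\HH^0(\mathbf U,\Sigma;F)
\end{equation}
is onto.

Since $F$ is conic, $\HH^*(\mathbf U;F)\cong\HH^*(\Delta;F)$. The target of
(\ref{onto}) is therefore
$$\HH^0(\Delta,\Sigma;F)=\HH^0_c(U;A\otimes\DD A')=\Hom(A,A')^*.$$
By (\ref{dual}), the source is dual to
$\HH^0_c(\{\re f\le0\};\DD A\boxtimes A')$. Pushing forward along $y$
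identifies this group with $\HH^0_c(U;\DD A\otimes h^*(A')^\wedge)$. The
transpose of (\ref{onto}) is the required injection.
\end{proof}

\begin{prop}\label{detect}
Let $Q$ be a simple quotient of $P$. For every inner product on $V$, there is
an $m\le0$ with $\HH^m_c(V;\DD K\otimes h^*Q^\wedge)\ne0$.
\end{prop}

\begin{proof}
By Lemma \ref{quot}, $\Hom(A_\chi,i_*Q)\ne0$ for some $\chi$. Apply Proposition
\ref{herm} to $\tilde V$ with the product metric. We have
$\DD A_\chi=j_!\DD K_\chi$ and $(i_*Q)^\wedge=\pi^*Q^\wedge$. In the
coordinates $(t,x)$, where $y=\sigma(t,x)=tx$, we obtain
$$\HH^0_c\big(\C^*\times V;\,(L_{\chi^{-1}}[1]\boxtimes\DD K)\otimes
\sigma^*h^*Q^\wedge\big)\ne0.$$
The sheaf $h^*Q^\wedge$ is conic. So this group is $\HH^1_c(\C^*;\mathcal M)$,
for a locally constant complex $\mathcal M$ with stalk cohomology
$\HH^*_c(V;\DD K\otimes h^*Q^\wedge)$. A local system on $\C^*$ has compactly
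supported cohomology only in degrees $1$ and $2$. Hence $\mathcal M$ has
cohomology in degree $0$ or $-1$.
\end{proof}

\subsection{Smooth Fibers of the Quotient Map}

Let $G$ and $X$ be as in Theorem \ref{orbits}, so that $\Lambda=T^*_XV$. Choose
an inner product invariant under a maximal compact subgroup of $G$. The image
of $G$ is then stable under taking adjoints, and $h$ carries orbits onto
orbits. Let $O\subset X$ be the unique closed orbit, and $e=\dim O$.

\begin{lemma}\label{fiber}
We have $\dim Y\le d-n+e$ and $X\cap h^{-1}(Y)\subset O$.
\end{lemma}

\begin{proof}
This is clear if $X=O$, so let $X$ be a smooth fiber. Take $x\in X$ of minimal
length. Then $x\in O$ by [KN], and $h(x)$ lies in the conormal space
$J=(T_xX)^\perp$. Let $H$ be the identity component of the reductive group
$G_x$.

By Luna's slice theorem [Lu], $X\cong G\times_{G_x}\cN$, where $\cN$ is the
null cone of $H$ in $V/\fg x$. Since $X$ is smooth, the cone $\cN$ is a linear
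subspace, of dimension $n-e$. An $H$-stable complement to $\cN$ has no non-zero
weights, so $H$ acts trivially on it. For any $H$-equivariant lift
$\cN'\subset V$ of $\cN$ we have $x+\cN'\subset X$. Hence $T_xX/\fg x=\cN$, and
$H$ acts trivially on $J$.

For $l=h(x)$, the space $\fg l=h(\fg x)$ pairs perfectly with $\fg x$. The same
holds for all $l\in J$ near $h(x)$, because $\dim\fg l\le e$. For such $l$, the
space $(\fg l)^\perp$ is an $H$-stable complement to $\fg x$. Let
$\cN_l\subset(\fg l)^\perp$ be the lift of $\cN$. For small $v\in\cN_l$,
comparing dimensions gives
$$T_{x+v}X=\fg(x+v)+\cN_l.$$
The covector $l$ kills $\fg x+\cN_l=T_xX$, and it kills $\fg v$ because
$v\in(\fg l)^\perp$. So the map $(g,l,v)\mapsto g\cdot(x+v,l)$ takes values in
$T^*_XV$. It is a submersion at $(1,h(x),0)$: the variables $g,v$ account for
the base, and $l$ for the fiber. As $T^*_XV$ is irreducible, we get
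$Y=\overline{G\cdot J}$.

Since $H$ fixes $J$ pointwise, $\dim Y\le e+\dim J=e+d-n$, and all orbits in
$Y$ have dimension at most $e$. An orbit in $X\setminus O$ has $O$ in its
closure, so its dimension exceeds $e$.
\end{proof}

\subsection{Proof of Theorem \ref{orbits}}

Intersection homology sheaves on $Y$ are closed under extensions, so we may
assume that $E$ is irreducible. By duality, it suffices to show that
$\supp\pF Q=Y$ for each simple quotient $Q$ of $P$. Let $w=\dim\supp\pF Q$.

The equation $l(\fg y)=0$ holds on $\Lambda$, hence on $\Lambda_0$, and hence
on $\SSS(Q)$ by (\ref{ssP}). Apply (b), and then (c) to the pull-back of
$Q^\wedge$ under the action map $G\times V^*\to V^*$. We find that $Q^\wedge$
is locally constant along the $G$-orbits. Its stalks lie in degrees $\ge d-w$.

By Lemma \ref{fiber}, the sheaf $\DD K\otimes h^*Q^\wedge$ is supported on $O$.
There it is locally constant, and lies in degrees $\ge d-w-n$. The variety $O$
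is smooth and affine, so a local system on it has no compactly supported
cohomology below degree $e$. Therefore
$$\HH^m_c(V;\DD K\otimes h^*Q^\wedge)=0\quad\text{for }m<d-w-n+e.$$
Proposition \ref{detect} now forces $w\ge d-n+e\ge\dim Y$. Since $Y$ is
irreducible and contains $\supp\pF Q$, the two coincide. If $X=O$, the same
inequality gives $w=d$, so $Y=V^*$. \qed

\section{Points at Infinity}

Theorem \ref{points} rests on two lemmas. The first says when the constant
sheaf on a line is a quotient of $P$.

\begin{lemma}\label{line}
Let $L\subset V$ be the line given by $p\in\PP(V)$. Then $\kk_L[1]$ is a
quotient of $P$ if and only if $\HH^0(V;K)\to\HH^0(V\cap B_p;K)$ is not onto.
\end{lemma}

\begin{proof}
Let $\varpi:\tilde V\setminus0\to\bar V$ be the projection. The sheaf $A_\chi$
is conic, and is a push-forward from $\{t\ne0\}$. So it has the same
hypercohomology on $L$, on $\tilde V$ and on $\tilde V\setminus0$. Hence
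\begin{align*}
\Hom(A_\chi,i_*\kk_L[1])^*&=\HH^1_c(L;A_\chi)\\
&=\HH^1(\tilde V\setminus0,L\setminus0;A_\chi)
=\HH^1(\bar V,p;\varpi_*A_\chi).
\end{align*}
If $\chi\ne1$, then $\varpi_*A_\chi=0$. If $\chi=1$, then $A_1=\varpi^*F[1]$
away from the origin, where the perverse sheaf $F$ is the push-forward of $K$
to $\bar V$. Put $N^m=\HH^m(\bar V,p;F)$. The groups $\HH^m(V;K)$ and
$H^m_p(F)$ vanish for $m>0$. So $N^m=0$ for $m\ge2$, and $N^1$ is the cokernel
of the map in the lemma. The Gysin sequence
$$N^2\to\HH^1(\bar V,p;\varpi_*A_1)\to N^1\to N^3$$
and Lemma \ref{quot} finish the proof.
\end{proof}

\begin{lemma}\label{conv}
Assume $(*)$. Let $Q$ be a simple conic perverse sheaf supported in $\as(X)$,
with $\supp\pF Q\ne V^*$. Then $Q\cong\kk_L[1]$ for a line $L$.
\end{lemma}

\begin{proof}
If $\supp Q$ is a line and $Q$ is not constant on it, then $\SSS(Q)$ contains
$0\times V^*$, which is excluded by (b). Assume that $\supp Q$ is not a line.
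Let $\alpha:V\times V\to V$ be addition. We show that
$\alpha_!(Q\boxtimes Q)$ lies in perverse degrees $\le0$, by cutting
$V\times V$ into three locally closed pieces.

On the linearly independent pairs, $\alpha$ is quasi-finite on the support, by
$(*)$. So $\alpha_!$ is right t-exact there.

The pairs with sum zero contribute $\HH^*_c(V;Q\otimes(-1)^*Q)$ at the origin.
A stratum of dimension $k$ contributes to this in degrees $\le-2k+2k=0$.

The remaining pairs have the form $(\lambda y,(1-\lambda)y)$, with $y\ne0$ and
$\lambda\in\C$. Let $y$ lie in a conic stratum of dimension $k\ge1$, and let
$\nu$ be the top degree of the stalk $Q_y$. Then $\nu\le-k$. If $k=1$, then
$\nu\le-2$, because $Q$ is simple and its support is not a line. The points
$\lambda=0,1$ contribute to the stalk at $y$ in degrees $\le\nu\le-k$. The rest
of the fiber contributes in degrees $\le2\nu+2\le-k$.

By (a), the sheaf
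$\pF\alpha_!(Q\boxtimes Q)=\pF Q\otimes\pF Q[-d]$ therefore lies in perverse
degrees $\le0$. Let $w=\dim\supp\pF Q$. At a generic point of this support,
its stalk is non-zero in degree $d-2w$. Thus $d-2w\le-w$, and $w=d$, contrary
to the hypothesis.
\end{proof}

We can now prove Theorem \ref{points}. The Fourier transform of $\kk_L[1]$ has
support $p^\perp$. So the first assertion follows from Lemma \ref{line},
applied to $K$ and to $\DD K$. Conversely, assume $(*)$, and suppose that
$\pF P$ is not an intersection homology sheaf on $Y$. Then $P$ or $\DD P$ has a
simple quotient $Q$ with $\supp\pF Q\subsetneq Y$. By Lemma \ref{conv},
$Q\cong\kk_L[1]$, where $L$ is given by a point $p\in X^\infty$ with
$p^\perp\ne Y$. By Lemma \ref{line}, one of the two restriction maps at $p$ is
not onto. \qed

\end{document}
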